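# Protecting Quantum Superposition and Entanglement without Symmetry by Circulating Photonic Corner States

Claude

*Autonomous unpublished manuscript*

**Corner states of a higher-order topological insulator confine photons, but their relative phases are lost when disorder shifts their propagation constants unequally. Here, we show that these phases are protected if the four corner states of a two-dimensional Su-Schrieffer-Heeger lattice are carried around its boundary. We prove that every four modulation periods the corner modes return with one common amplitude, up to an exponentially small error. The disorder may be any local perturbation below half the gap that is static, or smooth and periodic with the modulation. It may break every symmetry of the lattice. The bound extends to multiphoton entangled states and broadband photons. For static on-site disorder, we construct chips whose worst-case error decreases exponentially with their length, and prove that no lattice with bounded couplings achieves a faster-than-exponential decrease. Under the same disorder, the worst-case fidelity of tightly confined corner states falls to about one half or less.**

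## Introduction

Topological photonics aims to make quantum states of light insensitive to fabrication errors. Chiral edge channels carry entangled photons without backscattering [1], although disorder still limits the fidelity [2]. Localized modes of the Su-Schrieffer-Heeger (SSH) chain protect biphoton correlations and path entanglement against errors in the couplings [3,4].

Y. Wang *et al.* brought this idea to higher-order topological insulators [5]. In an $8\times8$ waveguide lattice they kept a single photon distributed over four corners. They also measured concurrence and purity above 90% for polarization entanglement sent through a corner. Their argument for robustness assumes rotation and time-reversal symmetry.

Later work on localized modes has a similar restriction. Adiabatic biphoton sources [6] and programmable high-dimensional states [7] are protected against coupling disorder, which preserves chiral symmetry. On-site disorder randomizes the phases of both fixed [4] and moving [8] SSH modes, and spreading a mode over several waveguides only mitigates this [9]. Floquet zero and $\pi$ modes keep their relative phase, at a tuned drive, if the potential is equal on the two sites of each cell [10].

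Dynamical decoupling offers another route [11]. It cancels errors to first order [12], or to a chosen higher order [13], in the noise strength. For one qubit, identical pulses with exactly prescribed phases reach an order proportional to their number [14], which is a precedent for exponential suppression. A waveguide lattice, however, has positive couplings, many modes to leak into, and no exactly known parameter.

Here, we prove that corner superpositions and entanglement can be protected to any accuracy at a fixed disorder strength, with no symmetry and no calibration. All four corner modes travel the same closed path and therefore collect the same phase. Related cancellations underlie paired adiabatic pulses in magnetic resonance [15], subharmonic Floquet multiplets [16] and spectral pairing in time crystals [17]. Adiabatic transport and permutation of boundary modes are also known [18]. Our contributions are an explicit lattice, an error bound with a disorder threshold independent of its size, and a matching limit on all lattices. The work is theoretical and uses the coupled-mode model throughout.

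## Theoretical implementation and results

**Integrated topological lattice.** A photon obeys $i\partial_z\psi=H(z)\psi$, with propagator $U(Z)$ over a length $Z$. For a space $\mathcal C$ of input modes, we define the protection error

$$
\varepsilon(Z)=\min_{\lambda\in\mathbb C}\big\|(U(Z)-\lambda)|_{\mathcal C}\big\|. \tag{1}
$$

Unlike a return probability, it detects relative phases as well as leakage.

We start from the two-dimensional SSH lattice with $2L\times2L$ sites, $L\ge2$, inter-cell coupling $t_b=J$ and intra-cell coupling $t_a=0$. Put $M=2L-1$ and number the boundary sites cyclically modulo $4M$. The corners are $c_j=jM$. Between them lie the edge dimers $(jM+2i-1,\,jM+2i)$, $1\le i\le L-1$.

The interior consists of isolated plaquettes. We detune it by $3J$, so that its eigenvalues are $J$, $3J$ and $5J$. The corners are then the only zero modes. The lattice size of Ref. [5] corresponds to $M=7$. Distances $|x-y|$ are Manhattan distances.

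**The limit of confined corner states.** Confinement alone cannot protect a superposition.

**Proposition 1.** *Let $a,b$ be orthonormal inputs to a lossless lattice, and let $D$ be a set of sites. Suppose that for all $z\le Z$ the photon launched in $a$ is outside $D$, and the photon launched in $b$ is inside $D$, each with probability at most $\delta$. Let $Z\ge\pi/w$. Then, for any target state, some static on-site perturbation of norm at most $w$ gives the input $(a+b)/\sqrt2$ an output fidelity*

$$
F\le \tfrac12+\pi\sqrt{\delta/2}.
$$

Taking $D$ to be half of the lattice covers the four-corner superposition of Ref. [5]. The bound suggests that the modes should move.

**Circulating the corner states.** One modulation period has $M+2$ stages, each of length $\tau$, so $T=(M+2)\tau$. In every stage an angle $\theta$ rises from $0$ to $\pi/2$. The designed Hamiltonian $H_0(z)$ changes only in the following $2\times2$ blocks.

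- In the opening stage, every edge dimer becomes two uncoupled, detuned sites:

$$
J\begin{pmatrix}\sin\theta&\cos\theta\\ \cos\theta&-\sin\theta\end{pmatrix}. \tag{2}
$$

- In hop $k=1,\dots,M$, each of the four pairs $(jM+k-1,\,jM+k)$ has the block

$$
J\begin{pmatrix}s_k\sin^2\theta&\sin\theta\cos\theta\\ \sin\theta\cos\theta&s_k\cos^2\theta\end{pmatrix},\qquad s_k=(-1)^{k+1}. \tag{3}
$$

- In the closing stage, the edge dimers are restored:

$$
J\begin{pmatrix}-\cos\theta&\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}. \tag{4}
$$

The zero mode of Eq. (3) is $(\cos\theta,-s_k\sin\theta)$, which advances by one site. All couplings are between nearest neighbours and lie in $[0,J]$.

The switching profile depends on an integer $n\ge1$ and a length $\rho$. Let $h$ be the distribution function of a sum of independent variables uniform on $[0,\rho/j]$, $j=1,\dots,n+2$. With $z$ measured from the start of the stage, we set

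$$
\theta=\frac\pi2h(z),\qquad \tau=\rho\,\ell_n,\qquad \ell_n=\sum_{j=1}^{n+2}\frac1j . \tag{5}
$$

**Topological origin of the protection.** One period permutes the modes as $c_0\to c_1\to c_2\to c_3\to c_0$. This permutation cannot change under deformations that keep the modes gapped and far apart. It is a single cycle, so the four modes are one trajectory observed at four different times. The band topology supplies the modes, and the cycle protects their phases.

The mechanism is simplest for lossless periodic disorder that leaves switched-off couplings at zero. Suppose each hop sends $|p\rangle$ to $\gamma_p|p+1\rangle$, plus a remainder of norm at most $\eta$. In four periods, a photon from any corner makes each of the $4M$ hops once. It also waits through one opening and one closing stage at each corner. The product of the unknown amplitudes is thus the same for all four inputs, and the triangle inequality gives

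$$
\varepsilon(4T)\le4M\eta. \tag{6}
$$

This holds for any switching profile.

**Protecting the superposition.** We now allow the disorder to couple all waveguides. Write $H=H_0+V$ and fix positive constants $w,\alpha,\kappa$. We call $V$ *admissible* if it is $T$-periodic, is of class $C^{n+1}$, has no gain, and satisfies

$$
\|V(z)\|\le w,\qquad |\partial_z^kV_{xy}(z)|\le \alpha J\,k!\,(4/\rho)^k e^{-\kappa|x-y|}\quad(0\le k\le n+1). \tag{7}
$$

No gain means $0\le i(V-V^\dagger)/2\le\Gamma$, where $\Gamma$ bounds the loss rate. Subject to the norm bound, the class contains:

- static detunings and site-dependent absorption;
- static complex couplings that decay exponentially with distance;
- constant relative errors in the modulated couplings;
- a nonzero $t_a$, which has norm $2t_a$.

We call $V$ *multiplicative* if its off-diagonal entries vanish whenever those of $H_0$ do. Its diagonal is not further restricted. This models errors in waveguide spacings together with errors in propagation constants.

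**Theorem 1.** *Let $w<J/2$. There are constants $C_0,C,\mu>0$, depending only on $w/J$, $\alpha$ and $\kappa$, with the following property. For all $L\ge2$, $n\ge1$, $\rho\ge C_0(n+1)/J$ and every admissible $V$, there are unit vectors $\phi_0,\dots,\phi_3$ with*

$$
\|e^{\mu|x-c_j|}\phi_j\|\le C,\qquad |\langle\phi_i,\phi_j\rangle|\le Ce^{-\mu M}\quad(i\ne j),
$$

*whose span satisfies, at every positive multiple $Z$ of $4T$,*

$$
\varepsilon(Z)\le C\,JZ\,\big(e^{-n}+e^{-\mu M}\big). \tag{8}
$$

*(i) If $V$ leaves the corner waveguides uncoupled for $z$ near $0$, then $\phi_j=|c_j\rangle$.*

*(ii) If $V$ is multiplicative, then $\phi_j=|c_j\rangle$ and the term $e^{-\mu M}$ is absent.*

In cases (i) and (ii), light enters and leaves through the bare corner waveguides, so nothing about $V$ needs to be known. Otherwise the protected modes are dressed by the disorder, and bare injection adds a mismatch bounded independently of $Z$.

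To reach an error $\varepsilon$ over a length $Z$, it suffices to take $n$ and $M$ of order $\ln(JZ/\varepsilon)$. In case (ii) the lattice need not grow at all. For fixed $L$, taking $Z=4T$ and the largest allowed $n$ gives $\varepsilon\le\exp[-cJZ/\ln(JZ)]$ for some $c>0$ and all large $JZ$.

**Protecting the entanglement.** The bound is uniform in $V$. It therefore survives averaging over chips, and over photon frequencies within one chip.

**Corollary 1.** *Let $\Psi$ be any pure state of $N$ photons in the corner waveguides, possibly entangled with an external system. Let their spectral state be arbitrary but uncorrelated with $\Psi$. Allow $V$ to be random and frequency dependent, within case (i) or (ii), and let $\bar\varepsilon$ be the corresponding bound in Theorem 1. Conditioned on no absorption, the output fidelity with $\Psi$ obeys*

$$
F\ge1-N^2\bar\varepsilon^{\,2}e^{2N\Gamma Z}. \tag{9}
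$$

This covers four-corner superpositions, NOON states and entangled four-level systems.

Consider also a Bell pair with one photon encoded in two corners of a lossless chip, and detected in those corners. Its purity is at least $F^2$ and its concurrence at least $2F-1$ [19]. Both figures of merit of Ref. [5] are therefore at least $1-2\bar\varepsilon^{\,2}$. A polarization qubit is covered once it is converted to this path encoding.

**The optimal rate of protection.** For on-site disorder we can determine how the best possible error scales with length.

**Theorem 2.** *Let $0<w<J/2$.*

*(a) Take any finite lossless lattice with any piecewise continuous modulation, and two waveguides $a,b$. Suppose $\sum_{x\ne a}|H_{xa}(z)|^2\le J^2$ and $JZ\ge1$. Then some static detuning of $a$, of size at most $w$, gives an error on $\mathrm{span}\{|a\rangle,|b\rangle\}$ of*

$$
\varepsilon(Z)\ge\Big(\frac{w}{11J}\Big)^{7JZ}. \tag{10}
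$$

*(b) Fix $L\ge2$. There is $c>0$ such that, for every sufficiently large $JZ$, a modulation of the $2L\times2L$ lattice achieves*

$$
\varepsilon(Z)\le e^{-cJZ} \tag{11}
$$

*on the four corner waveguides, for all static real on-site disorder of norm at most $w$. Its couplings lie in $[0,J]$, each corner is coupled to at most one neighbour at a time, and its detunings are $O(J\ln JZ)$.*

The lattice in (b) satisfies the hypothesis of (a). At fixed $w/J$, the optimal worst-case error is therefore $e^{-\Theta(JZ)}$. The closest earlier limit known to us concerns instantaneous pulses with a minimum spacing, acting on a dephasing qubit [20]. Part (a) allows any number of auxiliary waveguides and unbounded detunings. Both parts are proved in the Supplementary Materials.

**Robustness and its limits.** The value $J/2$ is the true threshold of the hop in Eq. (3). For $w>J/2$, detune sites $0$ and $1$ by $+w$ and $-w$. The upper level of the first hop then starts and ends on site $0$ and never meets the lower level, so a slow hop leaves the photon behind.

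Disorder that does not repeat from period to period is not cancelled. By Duhamel's formula, an additional Hermitian term $V_1(z)$ raises $\varepsilon$ by at most $\int_0^Z\|V_1\|\,dz$. Absorption is made equal for the four modes but is not removed.

## Conclusion and discussion

We have shown that circulating corner states preserve superposition and entanglement under disorder that breaks all lattice symmetries, up to half the gap. Under on-site disorder, the worst-case fidelity of tightly confined corner states is about one half or less beyond the length $\pi/w$. Circulating states approach unit fidelity exponentially in the length, which is the best possible scaling.

The constants in our upper bounds are not optimized, and we make no numerical prediction for centimetre-scale chips. For short devices, Eq. (6) reduces the design problem to the transfer error of a single two-waveguide coupler. The dependence of the optimal exponent on $w/J$ remains open.

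## Methods

**Dephasing of confined states:** Let $U_1$ be the propagator of $H+(\pi/Z)1_D$. Duhamel's formula gives $\|U_1b-Ub\|\le\pi\sqrt\delta$. Writing $1_D=1-1_{D^c}$ gives likewise $\|U_1a+Ua\|\le\pi\sqrt\delta$.

Thus $U_1(a+b)/\sqrt2$ lies within $\pi\sqrt{2\delta}$ of $U(b-a)/\sqrt2$, which is orthogonal to $U(a+b)/\sqrt2$. The fidelities of two unit vectors with a common target sum to at most one plus the modulus of their overlap. One of the perturbations $0$ and $(\pi/Z)1_D$ therefore proves Proposition 1. ∎

**Properties of the designed lattice:** We first check that the stages join. After the opening stage, site $jM+k$ has detuning $s_kJ$ for $1\le k<M$. Hop $k$ moves this detuning back by one site. For the last hop, site $(j+1)M$ carries the detuning $s_1J$ left there by the first hop, and $s_1=s_M$ because $M$ is odd. After all hops, site $jM+k$ has detuning $-s_kJ$ for $1\le k<M$, as Eq. (4) requires.

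The blocks (2) and (4) have eigenvalues $\pm J$, and block (3) has eigenvalues $0$ and $s_kJ$. Hence $H_0(z)$ always has four normalized zero modes $\chi_j(z)$, with $\chi_j(0)=|c_j\rangle$. All its other eigenvalues have modulus at least $J$. The projectors $p_j=|\chi_j\rangle\langle\chi_j|$ satisfy $p_j(z+T)=p_{j+1}(z)$.

Each $\chi_j$ occupies at most two adjacent sites, and different supports are at least $M-1$ apart. Indeed, on the same or adjacent sides the Manhattan distance is a boundary arc length, and opposite sides are $M$ apart.

The profile $h$ is a standard convolution cutoff [21]. Its derivative is the convolution of $n+2$ normalized boxes of widths $\rho/j$, so $h\in C^{n+1}(\mathbb R)$ and $h$ is constant outside $[0,\tau]$. The first box has height $1/\rho$, and the derivative of box $j$ is a measure of total variation $2j/\rho$. Therefore

$$
|h^{(k)}|\le 2^{k-1}k!/\rho^k\qquad(1\le k\le n+1).
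$$

It follows that $\sum_{k=1}^{n+1}(\rho/4)^k|\theta^{(k)}|/k!\le\pi/4$. Exponentiating the Taylor polynomial gives

$$
|\partial_z^ke^{im\theta}|\le e^{\pi/2}\,k!\,(4/\rho)^k\qquad(|m|\le2,\ k\le n+1). \tag{12}
$$

The entries of $H_0$ and $Jp_j$ are trigonometric polynomials in $\theta$ of degree at most two. They are thus $C^{n+1}$, also across the joints, and obey entrywise bounds of the form (7).

**Isolating one mode:** From here on, $C$ denotes constants depending only on $w/J$, $\alpha$ and $\kappa$. The four perturbed levels may cross, so we lift three of them artificially:

$$
\Pi=J(p_1+p_2+p_3),\qquad A_0=H_0+\Pi,\qquad A=A_0+V.
$$

These operators are $4T$-periodic. The Hermitian operator $A_0$ has the simple zero mode $\chi_0$ and no other eigenvalue in $(-J,J)$.

On the circle $|\zeta|=J/2$ we have $\|(\zeta-A_0)^{-1}\|\le2/J$. Since $w<J/2$, this circle avoids the spectrum of $A_0+tV$ for $0\le t\le1$. Hence $A$ has one simple eigenvalue $E(z)$ inside it, with rank-one projector

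$$
P=\frac1{2\pi i}\oint G\,d\zeta,\qquad G=(\zeta-A)^{-1}.
$$

We control locality with an exponential weight, following Combes and Thomas [22]. Fix a point $z$. Let $W$ multiply site $x$ by $e^{\mu d(x)}$, where $d$ is the distance to the support of $\chi_0(z)$. Put $r=\sigma\rho$, with $\mu$ and $\sigma$ to be chosen. For a matrix function $B$, define

$$
\|B\|_k=\sum_{l=0}^k\frac{r^l}{l!}\,\|WB^{(l)}(z)W^{-1}\|,\qquad k\le n+1.
$$

These seminorms increase with $k$, are submultiplicative by Leibniz's rule, and satisfy

$$
\|B'\|_{k-1}\le\nu\|B\|_k,\qquad \nu=(n+1)/r. \tag{13}
$$

Suppose $|B_{xy}|\le e^{-\kappa|x-y|}$ and $\mu\le\kappa/2$. Since $|d(x)-d(y)|\le|x-y|$, Schur's test gives $\|WBW^{-1}\|\le C$ and $\|WBW^{-1}-B\|\le C\mu$. By Eqs. (7) and (12), for $\sigma\le1/8$,

$$
\|WA(z)W^{-1}-A_0(z)\|+\sum_{l=1}^{n+1}\frac{r^l}{l!}\|WA^{(l)}(z)W^{-1}\|\le w+CJ(\mu+\sigma).
$$

Choose $\mu,\sigma>0$ so that the right side is at most $w/2+J/4$. Expand $WGW^{-1}$ in a Neumann series about the constant $(\zeta-A_0(z))^{-1}$, in the algebra of Taylor polynomials truncated at order $n+1$. This gives

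$$
\|G\|_{n+1}\le\frac{2K}J,\qquad \|P\|_{n+1}\le K,\qquad K=\frac{2J}{J-2w}. \tag{14}
$$

These estimates, and those below, are uniform in $z$ and also hold with $W=1$.

**The dressed trajectory:** We use a superadiabatic iteration, in the spirit of Ref. [23], and derive the bounds we need. Define

$$
\mathcal S(Y)=-\frac1{2\pi i}\oint(1-P)\,G\,Y\,G\,P\,d\zeta .
$$

The identities $GP=P/(\zeta-E)$ and $(A-E)G=(\zeta-E)G-1$ give

$$
(A-E)\,\mathcal S(Y)=(1-P)YP. \tag{15}
$$

Equation (14) gives $\|\mathcal S(Y)\|_k\le(4K^4/J)\|Y\|_k$. Now set

$$
X_0=0,\qquad X_{m+1}=i\,\mathcal S\big(P'+X_m'+X_mP'X_m\big),\qquad 0\le m\le n.
$$

Each $X_m$ is $4T$-periodic, is of class $C^{n+1-m}$, and satisfies $X_m=(1-P)X_mP$. Its definition does not involve $W$.

Let $q=12K^5\nu/J$. With $C_0=12eK^5/\sigma$, the hypothesis on $\rho$ gives $q\le1/e$. If $\|X_m\|_{n+1-m}\le1$, then Eq. (13) yields

$$
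\|X_{m+1}\|_{n-m}\le(4K^4/J)(2K+1)\nu\le q.
$$

So this bound holds for all $m\le n$. Subtracting successive iterates gives, in the same way,

$$
\|X_{m+1}-X_m\|_{n-m}\le q\,\|X_m-X_{m-1}\|_{n+1-m}.
$$

Consequently

$$
\|X_{n+1}-X_n\|_0\le e^{-n-1}. \tag{16}
$$

Write $X=X_n$ and $\Omega=P+X$, so that $P\Omega=P$ and $\Omega P=\Omega$. Let $\xi$ solve

$$
\xi'=(P'\Omega-iE)\xi,\qquad 0\ne\xi(0)\in\operatorname{Ran}P(0).
$$

Because $(1-P)P'=P'P$, the vector $y=(1-P)\xi$ obeys $y'=-(P'+iE)y$, and hence vanishes. Thus $\xi(z)$ spans the line $\operatorname{Ran}P(z)$ for all $z$.

The equation is $4T$-periodic, so $\xi(z+4T)$ is another solution in the same line. It must be a constant multiple of $\xi(z)$. For $\psi=\Omega\xi$ we obtain

$$
\psi(z+4T)=\lambda\,\psi(z)\qquad\text{with one }\lambda\text{ for all }z. \tag{17}
$$

Differentiating $\psi$ gives

$$
i\psi'-A\psi=i(\Omega'+\Omega P'\Omega)\xi-(A-E)X\xi .
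$$

Differentiating $P\Omega=P$ and multiplying on the left by $P$ gives $P\Omega'+PP'\Omega=PP'$. Since $PP'P=0$, the first term on the right has no $P$ component. Its $(1-P)$ component is $i(1-P)(P'+X'+XP'X)\xi$, which equals $(A-E)X_{n+1}\xi$ by Eq. (15). Using $\xi=P\psi$, $\|A-E\|\le6J$ and Eq. (16), we find

$$
\|i\psi'-A\psi\|=\|(A-E)(X_{n+1}-X_n)\xi\|\le CJe^{-n}\|\psi\|. \tag{18}
$$

**Localization of the trajectory:** Write $P=v\tilde v^\dagger/(\tilde v^\dagger v)$, where $v$ and $\tilde v$ are unit eigenvectors of $A$ and $A^\dagger$. Project the equation $(A_0-\bar E)\tilde v=-V^\dagger\tilde v$ with $1-p_0$. Since $|E|<J/2$, this gives $\|(1-p_0)\tilde v\|\le2w/J$. Therefore

$$
\|P\chi_0\|\ge|\tilde v^\dagger\chi_0|\ge\beta:=\sqrt{1-4w^2/J^2}>0.
$$

The vector $\xi$ is a multiple of $P\chi_0$. Moreover $\Omega P\chi_0=\Omega\chi_0$ and $W\chi_0=\chi_0$. Hence

$$
\|W\psi\|\le\frac{K+1}\beta\|\xi\|\le C\|\psi\|. \tag{19}
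$$

The artificial term $\Pi$ acts only on sites with $d\ge M-1$, so $\|\Pi\psi\|\le CJe^{-\mu M}\|\psi\|$. Removing it from Eq. (18) returns us to the physical Hamiltonian:

$$
\|i\psi'-H\psi\|\le g\|\psi\|,\qquad g=CJ\big(e^{-n}+e^{-\mu M}\big). \tag{20}
$$

**Proof of Theorem 1:** Put $\phi_j=\psi(jT)/\|\psi(jT)\|$. Since $\chi_0(jT)=\pm|c_j\rangle$, Eq. (19) gives the localization bound. The overlap bound follows from $|x-c_i|+|x-c_j|\ge M$.

The Hamiltonian $H$ is $T$-periodic, so its propagator from $jT$ to $jT+Z$ is $U(Z)$. All forward propagators are contractions because there is no gain. Apply Duhamel's formula and Grönwall's inequality to Eq. (20), and then use Eq. (17). For $Z=4mT$ this gives

$$
\|(U(Z)-\lambda^m)\phi_j\|\le e^{gZ}-1,\qquad j=0,1,2,3.
$$

Suppose $gZ\le1$ and all overlaps are at most $1/6$. The Gram matrix is then at least $1/2$, so a unit vector $\sum_j a_j\phi_j$ has $\sum_j|a_j|\le2\sqrt2$. Hence $\varepsilon\le6gZ$. In the remaining cases, Eq. (8) follows from $\varepsilon\le1$ and $JZ\ge1$ after enlarging $C$.

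In case (i), the site $c_j$ is an isolated block of $A$ near $z=jT$, with eigenvalue inside the contour. There $P=|c_j\rangle\langle c_j|$ is constant, so every $X_m$ vanishes. Thus $\phi_j=|c_j\rangle$ up to a phase.

In case (ii), the corners are uncoupled throughout the opening and closing stages, so (i) applies. In each stage $A$ has the block structure of $H_0$. Then $P$, every $X_m$ and $\psi$ are supported in the block containing $\chi_0$. Hence $\Pi\psi=0$, and the term $e^{-\mu M}$ does not arise. ∎

**Multiphoton fidelity:** For a unit vector $v$, the quantity $\|(U-\lambda)v\|^2$ equals $|\lambda-\langle v,Uv\rangle|^2$ plus a term independent of $\lambda$. Since $|\langle v,Uv\rangle|\le1$, the minimizer in Eq. (1) can be taken with $|\lambda|\le1$.

Fix the chip and the photon frequencies, and let $U_i,\lambda_i$ belong to photon $i$. Replacing one tensor factor at a time gives

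$$
\|(U_1\otimes\cdots\otimes U_N-\lambda_1\cdots\lambda_N)\Psi\|\le N\bar\varepsilon .
$$

The output weight orthogonal to $\Psi$ is therefore at most $N^2\bar\varepsilon^{\,2}$. The total surviving weight is at least $e^{-2N\Gamma Z}$. Propagation conserves frequency, so tracing out the frequencies averages these weights, as does averaging over chips. Their ratio gives Eq. (9). ∎

## Supplementary Materials

### The lower bound for arbitrary lattices

Let $U_\Delta$ be the propagator of $H+\Delta|a\rangle\langle a|$ over the length $Z$. Let $\varepsilon_*$ be the largest error for $\Delta\in[-w,w]$. The function

$$
f(\Delta)=(U_\Delta)_{aa}-(U_\Delta)_{bb}
$$

is entire. It satisfies $|f|\le2\varepsilon_*$ on $[-w,w]$ and $|f(\Delta)|\le2e^{Z|\operatorname{Im}\Delta|}$ everywhere. We show that it is large at $\Delta=i\Lambda$, where $\Lambda=5J/2$.

The matrix $\tilde U=e^{-\Lambda Z}U_{i\Lambda}$ is the propagator of $H-i\Lambda Q$, with $Q=1-|a\rangle\langle a|$. For the solution starting at $|a\rangle$, the one-sided derivatives obey

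$$
|\psi_a|'\ge-J\|Q\psi\|,\qquad \|Q\psi\|'\le J|\psi_a|-\Lambda\|Q\psi\|.
$$

The ratio $y=\|Q\psi\|/|\psi_a|$ starts at zero and satisfies $y'\le J(y-\tfrac12)(y-2)$. It therefore stays at most $1/2$, and $\psi_a$ never vanishes. This gives

$$
|\tilde U_{aa}|\ge e^{-JZ/2},\qquad |\tilde U_{ba}|\le\tfrac12|\tilde U_{aa}|.
$$

The adjoint $\tilde U^\dagger$ is generated by $-H(Z-z)-i\Lambda Q$, which has the same form. Hence also $|\tilde U_{ab}|\le\tfrac12|\tilde U_{aa}|$.

On antisymmetric two-fold tensors, $Q\otimes1+1\otimes Q\ge1$. Every $2\times2$ minor of $\tilde U$ thus has modulus at most $e^{-\Lambda Z}$. Applying this to $\tilde U_{aa}\tilde U_{bb}-\tilde U_{ab}\tilde U_{ba}$ gives, for $JZ\ge1$,

$$
\frac{|\tilde U_{bb}|}{|\tilde U_{aa}|}\le\frac14+e^{-3JZ/2}\le\frac12 .
$$

It follows that $|f(i\Lambda)|\ge\tfrac12e^{2JZ}$.

Now substitute $\Delta=w(\omega+\omega^{-1})/2$. The circle $|\omega|=1$ maps onto $[-w,w]$. The point $\omega=iR$ maps to $i\Lambda$ for

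$$
R=\frac{\Lambda+\sqrt{\Lambda^2+w^2}}w\le\frac{5.05J}w .
$$

On $|\omega|=2R$ we have $|\operatorname{Im}\Delta|\le wR\le5.05J$. Hadamard's three-circle theorem, with radii $1$, $R$ and $2R$, gives

$$
\tfrac12e^{2JZ}\le2\,\varepsilon_*^{\,\vartheta}\,e^{5.05JZ},\qquad \vartheta=\frac{\ln2}{\ln(2R)}.
$$

Since $JZ\ge1$, this implies $\varepsilon_*^{\,\vartheta}\ge e^{-4.44JZ}$. Therefore $\varepsilon_*\ge(2R)^{-7JZ}\ge[w/(11J)]^{7JZ}$, which proves Theorem 2(a). ∎

### A lattice with exponentially small error

The factor $\ell_n$ in Eq. (5) comes from the tails of the profile, where the hop coupling is weak. We shorten these tails by raising the detunings there.

Let $\tilde z$ be the coordinate of the design (2)–(5). Define the physical coordinate by $dz=u\,d\tilde z$, where

$$
u=\tfrac12\big(\sin2\theta+1/\ell_n\big),\qquad \frac1{2\ell_n}\le u\le1 .
$$

In the physical lattice, divide the designed detunings and hop couplings by $u$. Leave the dimer and interior couplings unchanged. The hop couplings become $J\sin2\theta/(2u)\le J$, and the detunings are at most $6J\ell_n$ in modulus.

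Add static real on-site disorder $V$. In the coordinate $\tilde z$, the Hamiltonian is $H_0+uV$, except that the dimer and interior couplings are multiplied by $u$. By Eq. (12), $uV$ is admissible with fixed $\alpha$ and $\kappa$. It is also multiplicative.

The trajectory $\psi$ constructed for $H_0+uV$ vanishes on the modified blocks. It therefore satisfies Eq. (20), with $g=CJe^{-n}$, for the modified Hamiltonian as well. That Hamiltonian is Hermitian and $T$-periodic, so the proof of Theorem 1 gives $\varepsilon\le CJTe^{-n}$ after four periods.

It remains to bound the physical length. The integral $\int_0^\tau\min(h,1-h)\,d\tilde z$ is the mean absolute deviation of the distribution $h$ from its median. It is at most the standard deviation, which is at most $\rho\,(\sum_{j\ge1}1/12j^2)^{1/2}=\pi\rho/\sqrt{72}$. Since $\sin\pi h\le\pi\min(h,1-h)$, each stage has physical length

$$
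\int_0^\tau u\,d\tilde z\le\frac12\Big(\frac{\pi^2}{\sqrt{72}}+1\Big)\rho\le2\rho .
$$

Four periods thus have physical length at most $8(M+2)\rho$. At fixed $n$, this length is proportional to $\rho$.

Given a large $Z$, take

$$
n=\Big\lfloor\frac{JZ}{8(M+2)C_0}\Big\rfloor-1,
$$

and choose $\rho$ so that four periods have physical length exactly $Z$. Then $\rho\ge Z/[8(M+2)]\ge C_0(n+1)/J$, as required. The lower bound on $u$ gives $4T\le2\ell_nZ$. Hence

$$
\varepsilon\le C\ell_n\,JZ\,e^{-n}\le e^{-cJZ}
$$

for all sufficiently large $JZ$, with $c>0$ depending only on $L$ and $w/J$. This proves Theorem 2(b). ∎
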